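\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Up}{\Upsilon}
\newcommand{\ee}{\epsilon}
\newcommand{\iy}{\infty}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Dimension and length of rescaled L\'evy--Loewner hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limit of the rescaled hulls of radial Loewner evolution driven by an arbitrary L\'evy process with Gaussian coefficient $\kappa\ge0$ and L\'evy measure $\nu$. We prove that its boundary has Hausdorff and box dimension $1+\min\{\kappa/8,2/\kappa\}$, whatever the jumps are. The boundary has finite length if and only if $\kappa=0$ and $\int_{|v|<1}v^2\log(1/|v|)\,\nu(dv)<\iy$. For $\kappa\neq8$ we also show, with no condition on $\nu$, that the hulls are generated by a right-continuous trace with left limits, of dimension $\min\{2,1+\kappa/8\}$. The results on Hausdorff dimension and on the trace hold for the chordal equation as well.
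\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Loewner's equation encodes a growing family of planar compact sets by a real driving function. The choice $\sqrt\kappa B$, with $B$ a Brownian motion, gives the Schramm--Loewner evolution $\mathrm{SLE}(\kappa)$. Its trace has dimension $\min\{2,1+\kappa/8\}$ by the work of Rohde and Schramm \cite{RS} and Beffara \cite{Bef}. For $\kappa>4$ the boundary of the hull has dimension $1+2/\kappa$, by the duality theorems of Zhan \cite{Zhan} and Dub\'edat \cite{Dub}.

When the driving process jumps, the hulls branch. L\'evy driving processes were proposed by Rushkin, Oikonomou, Kadanoff and Gruzberg \cite{ROKG}, who argued that the Brownian part governs the small scales. Johansson and Sola \cite{JS} proved that for every L\'evy process the radial hulls, rescaled by capacity, converge in law to a hull $\tilde K_\iy$. Adapting an argument of Rohde and Zinsmeister \cite{RZ} for the Hastings--Levitov model, they showed that $\partial\tilde K_\iy$ has finite length, and so dimension $1$, for certain compound Poisson processes of intensity $\lambda>4$.

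For the chordal equation, Guan and Winkel \cite{GW} treated the sum of $\sqrt\kappa B$ and a symmetric stable process, and found that the hulls have zero area exactly when $\kappa\le4$; see also \cite{Guan}. Chen and Rohde \cite{CR} proved that symmetric stable processes give hulls of dimension $1$, generated by a trace that is right-continuous with left limits (RCLL). The strongest results we know for general L\'evy processes are due to Peltola and Schreuder \cite{PS}. For $\kappa\ne4$ they show that the complement of the hull is a H\"older domain, so that its boundary has some dimension less than $2$; they leave $\kappa=4$ open. They also construct an RCLL trace when $\kappa>8$, and when $\kappa<8$ under an Ahlfors regularity assumption on the L\'evy measure.

\subsection{Main results}
Let $X$ be any real L\'evy process, with Brownian part $\sqrt\kappa B$ and L\'evy measure $\nu$. Our main result, Theorem \ref{dim}, is that almost surely
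\begin{equation}\label{dk}
\dim_H\partial\tilde K_\iy=\dim_B\partial\tilde K_\iy=d(\kappa):=
\begin{cases}1+\kappa/8,&0\le\kappa\le4,\\ 1+2/\kappa,&\kappa\ge4,\end{cases}
\end{equation}
where $\dim_H$ and $\dim_B$ are the Hausdorff and box dimensions. The boundaries at finite times have the same Hausdorff dimension. In Theorem \ref{trace} we construct an RCLL trace for all $\kappa\neq8$ and all $\nu$. Its dimension is $\min\{2,1+\kappa/8\}$. Theorem \ref{chordal} gives the half-plane versions, and in particular removes the regularity assumption of \cite{PS}. We do not prove that a trace exists for $\kappa=8$, although \eqref{dk} includes that case.

In the last section we decide when the length is finite. By Theorem \ref{length}, $\partial\tilde K_\iy$ has finite expected length if
\begin{equation}\label{log}
\kappa=0\quad\text{and}\quad\int_{|v|<1}v^2\log\frac1{|v|}\,\nu(dv)<\iy,
\end{equation}
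and has infinite length almost surely otherwise. Condition \eqref{log} holds for all compound Poisson processes, so the hypothesis $\lambda>4$ of \cite{JS} can be dropped, as was suggested there. It also holds for all stable processes of index less than $2$.

The upper bounds rest on the moment estimates of Section \ref{moments}. These start from the martingales of \cite{RS}, which become supermartingales when the exponents are perturbed, as in \cite{CR,PS}. We combine them with a change of variables like the one used by Lawler and Sheffield \cite{LS}. The lower bounds follow the reverse flow approach to $\mathrm{SLE}$ of Lawler \cite{Law09} and of Johansson Viklund and Lawler \cite{JVL}. To do without scale invariance we impose one independent event at each scale, in the spirit of \cite{DPRZ}. The only fact about the jumps needed there is that they vanish under Brownian rescaling.

\section{Preliminaries}

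We write $c,C$ for positive constants that may depend on the law of $X$ and on the exponents in use, and $dA$ for area measure.

\subsection{The Loewner equation and its flows}
Let $X:\RR\to\RR$ be RCLL, put $\xi(t)=e^{iX_t}$, and let $\Delta=\{|w|>1\}\cup\{\iy\}$. The solution of
\begin{equation}\label{LE}
\partial_tf_t(w)=wf_t'(w)\frac{w+\xi(t)}{w-\xi(t)}
\end{equation}
with $f_0(w)=w$ maps $\Delta$ conformally onto the complement of a hull $K_t$. The whole-plane solution $F_t$, $t\in\RR$, is the one with $e^{-t}F_t(w)\to w$ as $t\to-\iy$; see \cite[Chapter 4]{Law05} and \cite{JS}. We write $\Omega_t=F_t(\Delta)$ and let $\KK_t$ be its complement, which contains $0$. We also set
\[
\Gamma=\overline{\textstyle\bigcup_{t\le0}\partial\KK_t}.
\]
For $s<t$, the map $F_s^{-1}\circ F_t$ solves \eqref{LE} started from the identity at time $s$.

We use logarithmic coordinates centered at the driving point. For $z=x+iy$ in the upper half-plane $\HH$, let
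\[
G_t(z)=F_t(e^{i(X_t-z)}),\qquad\Up_t(z)=|G_t'(z)|\sinh y.
\]
The map $G_t$ is one-to-one modulo $2\pi$. The classical growth and distortion theorems \cite{Dur} give, for $0<y\le3$,
\begin{equation}\label{koebe}
\begin{gathered}
\Up_t(z)\asymp\dist(G_t(z),\KK_t),\\
ce^ty^2\le\Up_t(z)\le C|G_t(z)|,\qquad|G_t(z)|\le Ce^t.
\end{gathered}
\end{equation}
In this range $\Up_t$ varies by a bounded factor on sets of bounded hyperbolic diameter. We introduce the functions
\[
D=\cosh y-\cos x,\qquad\varrho=\sqrt D,\qquad P=\frac{\sinh y}D,\qquad S=\frac{\cosh y-1}D\in[0,1],
\]
and the rectangle $Q=(-\pi,\pi]\times(0,1)$, on which $\varrho\asymp|z|$.

Fix $t$ and let $W_u=X_t-X_{t-u}$. The \emph{backward flow} $Z_u=x_u+iy_u$ is defined by
\begin{equation}\label{back}
Z_u=z-W_u-\int_0^u\cot(Z_r/2)\,dr,\qquad\text{where}\quad\cot\frac z2=\frac{\sin x}D-iP.
\end{equation}
Writing $Z_u=h_{t-u,t}(z)$, we have $G_t=G_s\circ h_{s,t}$ for $s\le t$. Since $\tanh(y/2)\le P\le\coth(y/2)$, the height $y_u$ increases to infinity, and
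\begin{equation}\label{height}
1+\cosh y_u\le e^u(1+\cosh y).
\end{equation}
In particular $y_1\le3$ if $y\le1$. Differentiating \eqref{back} in $z$ gives $\partial_u\log|h_{t-u,t}'|=(1-\cos x_u\cosh y_u)/D(Z_u)^2$. Subtracting $\partial_u\log\sinh y_u$, we find
\begin{equation}\label{theta}
\Up_t(z)=\Theta_u\Up_{t-u}(Z_u),\qquad\Theta_u=\exp\Big(-\int_0^uP(Z_r)^2\,dr\Big).
\end{equation}

Now fix $\zeta\ne0$, and let $\tau_\zeta$ be the first time at which $\zeta\in\KK_t$. For $t<\tau_\zeta$ we have $\zeta=G_t(z_t)$, where $z_t$ follows the \emph{forward flow}
\begin{equation}\label{forw}
dz_t=\cot(z_t/2)\,dt+dX_t.
\end{equation}
The height $\im z_t$ decreases from $\iy$ to $0$ with speed $P(z_t)$. Let $t_\zeta$ be the time at which it equals $1$, and put $\Up_t[\zeta]=\Up_t(z_t)$. By \eqref{koebe}, $\Up_{t_\zeta}[\zeta]\asymp|\zeta|$. By \eqref{theta}, $\Up_t[\zeta]$ decreases in $t$, and for $t_\zeta\le t<\tau_\zeta$,
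\begin{equation}\label{ident}
\Up_t[\zeta]^{p-2}=\Up_{t_\zeta}[\zeta]^{p-2}+(2-p)\int_{t_\zeta}^t\Up_s[\zeta]^{p-2}P(z_s)^2\,ds.
\end{equation}
We shall integrate this identity over $\zeta$. The set $\{\zeta:t_\zeta<s<\tau_\zeta\}$ equals $G_s(Q)$, and under the substitution $\zeta=G_s(z)$,
\begin{equation}\label{jac}
dA(\zeta)=\frac{\Up_s(z)^2}{\sinh^2y}\,dA(z),\qquad
\Up_s[\zeta]^{p-2}P(z_s)^2\,dA(\zeta)=\frac{\Up_s(z)^p}{D(z)^2}\,dA(z).
\end{equation}

\subsection{L\'evy processes and the limiting hull}
From now on $X$ is a two-sided L\'evy process with $X_0=0$. By \cite[Section 3.2]{JS}, the limit of the rescaled hulls $e^{-t}K_t$ has the law of $\KK_0$, up to an independent uniform rotation. Rotations play no role here, so we take $\tilde K_\iy=\KK_0$.

Reducing the jumps modulo $2\pi$ changes neither $\xi$, nor $\kappa$, nor the validity of \eqref{log}. We therefore assume that $\nu$ is supported in $[-\pi,\pi]$. Then $X=\sqrt\kappa B+J$, where $J$ is a drift $bt$ plus the compensated sum of the jumps. Put $\sigma^2(r)=\int_{|v|\le r}v^2\,\nu(dv)$. We have
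\begin{equation}\label{small}
r^{-1}\sup_{0\le u\le r^2}|J_u|\to0\quad\text{in probability as }r\to0.
\end{equation}
Indeed, by Doob's inequality the compensated jumps of size at most $\delta$ contribute a term with second moment at most $4\sigma^2(\delta)$, and the rest of $J$ is a compound Poisson process with drift.

The right-continuous version of $W$ has the law of $(X_u)_{u\ge0}$. We use this version for stochastic calculus; it gives the same $y_u$ and $\Theta_u$, and makes $Z$ a strong Markov process. By stationarity of the increments, the chain $(e^{-t}F_{t+s})_s$ has, up to rotation, the same law for every $t$. In particular, the law of $e^{-t}(|G_t(z)|,\Up_t(z))$ does not depend on $t$. Let
\[
\phi_p(z)=\EE[\Up_0(z)^p].
\]
By \eqref{theta}, $\Up_0(z)=\lim_{u\to\iy}\Theta_ue^{y_u-u}\sinh y_u$. Hence, for every finite stopping time $\tau$ of $W$,
\begin{equation}\label{markov}
\EE[\Up_0(z)^p\mid\mathcal F^W_\tau]=e^{-p\tau}\Theta_\tau^p\,\phi_p(Z_\tau).
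\end{equation}

\section{Moment estimates for the backward flow}\label{moments}

In this section we prove two bounds on moments of $\Up_0$. The first carries a weight that suppresses the old part of the hull, near the origin. The second has no weight, and is needed for box dimension and length.

\subsection{Supermartingales}
Let $p\ge1$. For smooth $V$, It\^o's formula shows that $\Theta_u^pV(Z_u)-\int_0^u\Theta_r^p\LL_pV(Z_r)\,dr$ is a local martingale, where
\begin{align*}
\LL_pV={}&-pP^2V+P\partial_yV-\frac{\sin x}D\partial_xV+\frac\kappa2\partial_x^2V\\
&-b\,\partial_xV+\int\big(V(z-v)-V(z)+v\,\partial_xV(z)\big)\,\nu(dv).
\end{align*}
For $0<q<2$ and $\beta>0$ we set $V_{q,\beta}=\varrho^q(\sinh y)^\beta$. Let $\beta_0(q)=q-\kappa q(q-1)/4$, and let $\Lambda$ be the affine function with
\[
\Lambda(0)=\beta-\beta_0(q),\qquad\Lambda(1)=\beta+q(1+\kappa/4)-2p.
\]
The effect of the jumps is measured by
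\[
\omega(r)=r+\int v^2\min\{1,r/|v|\}^{\min\{1,2-q\}}\,\nu(dv).
\]
This function increases, $\omega(0+)=0$, and $\omega(2r)\le2\omega(r)$. Under \eqref{log}, Fubini's theorem gives $\int_0^1\omega(r)\,dr/r<\iy$.

\begin{lem}\label{gen}
For $0<y\le3$,
\[
\LL_pV_{q,\beta}\le\frac{\Lambda(S)+C\omega(\varrho)}D\,V_{q,\beta}.
\]
\end{lem}

\begin{proof}
We have $\sinh^2y/D=2S+O(D)$ and $\sin^2x/D=2(1-S)+O(D)$, while $\cosh y$ and $\cos x$ are $1+O(D)$. So the first four terms of $\LL_pV_{q,\beta}$, multiplied by $D/V_{q,\beta}$, add up to
\[
-2pS+(\beta+qS)-q(1-S)+\frac{\kappa q}4\big(1+(q-2)(1-S)\big)+O(D),
\]
which is $\Lambda(S)+O(\varrho)$.

Next, $|\partial_x\varrho|\le1/\sqrt2$ and $|\partial_x^2\varrho^q|\le C\varrho^{q-2}$. The term with $b$, applied to $\varrho^q$, is thus at most $C\varrho^{q-1}$. The integrand in the jump term is at most $Cv^2\varrho^{q-2}$ for $|v|\le\varrho$, by Taylor's formula, and at most $C(|v|^q+|v|\varrho^{q-1})$ for $|v|>\varrho$. These two terms together are at most $C\varrho^{q-2}\omega(\varrho)$.
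\end{proof}

We call $(p,q,\beta)$ \emph{admissible} if $\Lambda(0)<0$ and $\Lambda(1)<0$. Let $q_*=\min\{1,4/\kappa\}$, with $q_*=1$ for $\kappa=0$. Then $2d(\kappa)=1+q_*(1+\kappa/4)$, and
\begin{equation}\label{alg}
\beta_0(q)-1=(q-1)\Big(1-\frac{\kappa q}4\Big),\qquad\beta_0(q)+q-2=(q-1)\Big(2-\frac{\kappa q}4\Big).
\end{equation}
Taking $\beta$ slightly below $\beta_0(q)$, we obtain three kinds of admissible triples.
\begin{enumerate}
\item[(I)] If $\kappa\ne4$ and $p>d(\kappa)$, take $q$ slightly above $q_*$. Then $\beta>1$, and $(q,\beta)$ is as close to $(q_*,1)$ as we wish.
\item[(II)] If $\kappa<8$ and $p>1+\kappa/8$, take $q$ slightly above $1$. Then $q+\beta>2$, and $(q,\beta)$ is as close to $(1,1)$ as we wish.
\item[(III)] If $\kappa>8$, take $8/\kappa<q<1$ and $p$ large. Then $q+\beta>2$.
\end{enumerate}

\begin{prop}\label{weighted}
If $(p,q,\beta)$ is admissible, there is $N\ge1$ such that for $z\in Q$,
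\begin{gather}
c\,\EE[\Up_0(z)^{N+p}]\le\EE[|G_0(z)|^N\Up_0(z)^p]\le C|z|^qy^\beta,\label{m1}\\
\EE\int_0^1\Theta_u^p\,\varrho(Z_u)^{q-2}y_u^\beta\,du\le C|z|^qy^\beta.\label{m2}
\end{gather}
\end{prop}

\begin{proof}
Write $V=V_{q,\beta}$. Since $\omega(0+)=0$, Lemma \ref{gen} gives $\LL_pV\le(N-c/D)V$ for some $N\ge1$. Hence
\[
e^{-Nu}\Theta_u^pV(Z_u)+c\int_0^ue^{-Nr}\Theta_r^p\frac{V(Z_r)}{D(Z_r)}\,dr,
\]
stopped when $y_u=3$, is a nonnegative supermartingale. Evaluation at $u=1$ gives \eqref{m2}. At the time $\tau$ when $y_u=1$ we have $V(Z_\tau)\ge c$, so $\EE[e^{-N\tau}\Theta_\tau^p]\le CV(z)$. By \eqref{koebe} and \eqref{theta}, $c\Up_0(z)\le|G_0(z)|\le Ce^{-\tau}$ and $\Up_0(z)\le C\Theta_\tau$. This proves \eqref{m1}.
\end{proof}

\subsection{Estimates at the tip}
Admissible triples exist for every $\kappa$, and $\Up_0$ is bounded on $Q$. So \eqref{m1} and Jensen's inequality provide an $\eta\in(0,q_*)$, which we fix, such that for every $p\ge1$,
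\begin{equation}\label{apriori}
\phi_p(z)\le Cy^\eta,\qquad0<y<1.
\end{equation}

\begin{prop}\label{tip}
The following bounds hold for $0<y\le3$.
\begin{enumerate}
\item[(a)] If $(p,q,\beta)$ is admissible and $(q,\beta)$ is close enough to $(q_*,1)$, then $\phi_p\le C\varrho^{q+\beta}$.
\item[(b)] If \eqref{log} holds, then $\phi_1\le C\varrho^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\phi_p$ is bounded, we need only consider points with $\varrho<r_0$, for a small $r_0\le1/2$. Suppose that $U>0$ satisfies $\LL_pU\le0$ on $\{\varrho<r_0\}$ and $U\ge cy^\eta$ on $\{\varrho\ge r_0,\ y<1\}$. The exit time $\tau$ of $Z$ from $\{\varrho<r_0\}$ is finite, and $y_\tau<1$. By \eqref{markov} and \eqref{apriori},
\[
\phi_p(z)\le\EE[\Theta_\tau^p\phi_p(Z_\tau)]\le C\,\EE[\Theta_\tau^pU(Z_\tau)]\le CU(z).
\]
It remains to find such a function $U$ in each case.

(a) Let $q'=q+\beta-\eta$ and $U=V_{q,\beta}+\ee V_{q',\eta}$, so that $U\le C\varrho^{q+\beta}$. When $(q,\beta)=(q_*,1)$ we have $1<q'<2$ and, since $\kappa/4\le1/q_*$,
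\[
\beta_0(q')=q'\Big(1-\frac\kappa4(q_*-\eta)\Big)\ge\frac{q'\eta}{q_*}>\eta.
\]
So $1<q'<2$, $\beta_0(q')>\eta$ and $\beta>\eta$ for all nearby $(q,\beta)$. By Lemma \ref{gen} we can choose $S_0,r_0>0$ such that $\LL_pV_{q,\beta}\le-cV_{q,\beta}/D$ for $\varrho<r_0$, and $\LL_pV_{q',\eta}\le0$ for $\varrho<r_0$, $S\le S_0$. For $S\ge S_0$, the ratio $V_{q',\eta}/V_{q,\beta}=(\varrho/\sinh y)^{\beta-\eta}$ is bounded, so $\LL_pV_{q',\eta}\le CV_{q,\beta}/D$. Hence $\LL_pU\le0$ on $\{\varrho<r_0\}$ when $\ee$ is small.

(b) For $\kappa=0$ and the triple $(1,2-\eta,\eta)$ we have $\Lambda(S)=-2(1-\eta)(1-S)$. Let
\[
U=V_{2-\eta,\eta}\exp\Big(-A\int_0^y\omega(r)\,\frac{dr}r\Big).
\]
By \eqref{log}, $U\asymp V_{2-\eta,\eta}\le C\varrho^2$. Since $\sinh y\ge y$, Lemma \ref{gen} gives
\[
\frac DU\LL_1U\le-2(1-\eta)(1-S)+C\omega(\varrho)-A\omega(y),
\]
with $C$ independent of $A$. If $S\le1/2$, the right side is negative for small $\varrho$. If $S\ge1/2$ and $y<1$, then $\varrho\le2y$, and the right side is negative once $A>2C$.
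\end{proof}

\section{Dimension of the limiting rescaled hulls}

\begin{thm}\label{dim}
For every L\'evy process $X$ and every $T>0$, almost surely,
\[
\dim_H\partial\tilde K_\iy=\dim_B\partial\tilde K_\iy=\dim_H\partial K_T=d(\kappa),\qquad\dim_H\Gamma=\min\{2,1+\kappa/8\}.
\]
\end{thm}

\begin{proof}
Since $\partial\KK_0\subset\Gamma$, the upper bounds for these two sets follow from Propositions \ref{up1} and \ref{up2} below. The lower bounds follow from Proposition \ref{low} when $\kappa>0$. When $\kappa=0$ they hold because the boundary of a hull is a nondegenerate continuum. Finally, $\partial\KK_0\setminus\KK_{-T}$ is the image under $F_{-T}$ of a rotated copy of $\partial K_T\cap\Delta$, and the rest of $\partial K_T$ lies in the unit circle $\TT$.
\end{proof}

\subsection{Upper bounds}

\begin{prop}\label{up1}
If $\kappa<8$, then $\dim_H\Gamma\le1+\kappa/8$ almost surely. If $\kappa\le4$, the same bound holds for the upper box dimension.
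\end{prop}

\begin{proof}
Let $\zeta\ne0$. We first check that
\begin{equation}\label{distG}
\dist(\zeta,\Gamma)\ge\inf\{\dist(\zeta,\KK_t):t\le0,\ t<\tau_\zeta\}.
\end{equation}
The open disk about $\zeta$ whose radius is this infimum lies in $\Omega_t$ for all the indicated $t$. If $\tau_\zeta\le0$, then by the kernel theorem $\Omega_{\tau_\zeta}$ is a component of the interior of $\bigcap_{t<\tau_\zeta}\Omega_t$. It does not contain $\zeta$, so it misses the disk, which therefore lies in the interior of $\KK_t$ for $t\ge\tau_\zeta$. Thus the disk meets no $\partial\KK_t$ with $t\le0$, and \eqref{distG} follows.

Let $1+\kappa/8<p<2$, and take a triple of type (II). The set $O=\KK_0\cup G_0(Q)$ is a bounded neighborhood of $\Gamma$. For $n\ge0$, \eqref{distG}, \eqref{koebe}, \eqref{ident}, \eqref{jac} and stationarity give
\begin{multline*}
\EE\int_O|\zeta|^n\dist(\zeta,\Gamma)^{p-2}\,dA(\zeta)\\
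\le C+C\int_{-\iy}^0e^{(n+p)s}\,ds\int_Q\EE[|G_0(z)|^n\Up_0(z)^p]\,\frac{dA(z)}{|z|^4}.
\end{multline*}
For $n=N$ the last expectation is at most $C|z|^{q+\beta}$, by \eqref{m1}. Since $q+\beta>2$, the right side is finite. So almost surely, for each $r>0$, the $\ee$-neighborhood of $\Gamma\cap\{|\zeta|\ge r\}$ has area $O(\ee^{2-p})$. Hence $\dim_H\Gamma\le p$.

If $\kappa\le4$, then $q_*=1$, and Proposition \ref{tip}(a) allows us to take $n=0$. The area bound then holds for all of $\Gamma$, so $\overline{\dim}_B\Gamma\le p$.
\end{proof}

\begin{prop}\label{up2}
If $\kappa\ne4$, then almost surely $F_0$ is H\"older continuous up to $\TT$, and $\overline{\dim}_B\partial\KK_0\le d(\kappa)$.
\end{prop}

\begin{proof}
Let $d(\kappa)<p<2$. Take a triple of type (I) with $\beta<2$ to which Proposition \ref{tip}(a) applies. Use \eqref{m1} at $2^n$ equally spaced points of height $2^{-n}$. Since $\beta>1$, the Borel--Cantelli lemma and distortion give an $a>0$ and a random $C_1<\iy$ with
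\begin{equation}\label{holder}
\Up_0(z)\le C_1y^a,\qquad z\in Q.
\end{equation}
This implies H\"older continuity.

Next we show that
\begin{equation}\label{whitney}
\EE\int_Q\frac{\Up_0(z)^p}{\sinh^2y}\,dA(z)=\EE\int_{G_0(Q)}\Up_0[\zeta]^{p-2}\,dA(\zeta)<\iy.
\end{equation}
If $\zeta\in G_0(Q)$ and $t_\zeta<-n$, then $\zeta\in G_{-n}(Q)$. So by \eqref{ident} the integral over $G_0(Q)$ is at most $C+\sum_{n\ge0}I_n$, where
\[
I_n=\int_{G_{-n}(Q)}\int_{-n-1}^{-n}\Up_s[\zeta]^{p-2}P(z_s)^2\,ds\,dA(\zeta).
\]
By stationarity, $\EE I_n=e^{-pn}\EE I_0$. In $I_0$ we bound $\Up_s[\zeta]^{p-2}$ by $\Up_0[\zeta]^{p-2}$, substitute $\zeta=G_0(z)$, and apply \eqref{markov} at time $u=-s$. This gives
\[
\EE I_0\le\int_Q\int_0^1\EE\big[\Theta_u^p\,\phi_p(Z_u)P(Z_u)^2\big]\,du\,\frac{dA(z)}{y^2}.
\]
By Proposition \ref{tip}(a), $\phi_pP^2\le C\varrho^{q+\beta-4}y^2\le C\varrho^{q-2}y^\beta$. Now \eqref{m2} yields $\EE I_0\le C\int_Qy^{\beta-2}\,dA<\iy$, and \eqref{whitney} follows.

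We finish with a standard covering argument (compare \cite[Section 8]{RS}), in which the implied constants are random. For small $\ee$ and real $x$, let $y$ be the least height at which $\Up_0(x+iy)=\ee$. By \eqref{holder},
\[
|G_0(x)-G_0(x+iy)|\le\int_0^y\min\{\ee,C_1r^a\}\,\frac{dr}r=O(\ee\log(1/\ee)).
\]
The point $x+iy$ lies in a Whitney square of $\HH$ on which $\Up_0\asymp\ee$, and the image of this square has diameter $O(\ee)$. By \eqref{whitney} only $O(\ee^{-p})$ such squares meet $Q$. Hence $\partial\KK_0=G_0(\RR)$ is covered by $O(\ee^{-p})$ disks of radius $O(\ee\log(1/\ee))$.
\end{proof}

\subsection{Lower bounds}
Let $\kappa>0$. Fix $0<q<\min\{1,8/\kappa\}$ and set
\begin{gather*}
\beta=\beta_0(q),\qquad p=q(1+\kappa/4)-\kappa q^2/8,\\
m=1+4/\kappa-q,\qquad\alpha=2-1/m,\qquad\chi=q+\beta-p\alpha.
\end{gather*}
Then $\Lambda\equiv0$, $m>1/2$ and $\alpha>0$. We need two estimates for Brownian motion at a single scale. The first concerns the reverse $\mathrm{SLE}$ flow $\hat h_u(z)=Z_u$, given by $dZ=-2Z^{-1}du-\sqrt\kappa\,dB$. The change of measure in its proof is that of \cite{Law09}.

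\begin{lem}\label{onescale}
Let $\ee>0$. For all large $R$ there is a closed disk $\BB\subset\HH$ containing $i$ such that, with probability greater than $R^{-\chi-\ee}$, the map $\hat h=\hat h_{R^2-1}$ satisfies
\begin{equation}\label{event}
\hat h(\BB)\subset R\operatorname{int}\BB,\qquad R^{1-\alpha-\ee}<|\hat h'|<R^{1-\alpha+\ee}\ \text{ on }\BB.
\end{equation}
\end{lem}

\begin{proof}
Start at $Z_0=i$, and put $\Theta_u=|\hat h_u'(i)|/y_u=\exp(-\int_0^u4y_r^2|Z_r|^{-4}dr)$. By It\^o's formula, $M=\Theta^p|Z|^qy^\beta$ satisfies $dM/M=-q\sqrt\kappa\,x|Z|^{-2}dB$. The coefficient is bounded because $y\ge1$, so $M$ is a martingale. Let $\PP^*$ be the measure on path space with density process $M$. Under $\PP^*$ the drift of $x$ is $(\kappa q-2)x/|Z|^2$.

In the time $\ell=\log y$, the process $k=x/y$ solves
\[
dk=\frac\kappa2(1-m)k\,d\ell+\sqrt{\frac\kappa2(1+k^2)}\,dB^*,
\]
where $B^*$ is a $\PP^*$-Brownian motion. Moreover,
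\[
du=\tfrac12e^{2\ell}(1+k^2)\,d\ell,\qquad d\log\Theta=-2(1+k^2)^{-1}d\ell.
\]
The diffusion $k$ does not explode and is positive recurrent, with invariant density proportional to $(1+k^2)^{-m}$. The invariant mean of $(1+k^2)^{-1}$ is $1-1/(2m)=\alpha/2$. By the ergodic theorem, $\log\Theta\sim-\alpha\ell$ almost surely. The process $\log(1+k^2)$ has drift $\kappa m((1+k^2)^{-1}-\alpha/2)$ and a bounded diffusion coefficient, so it is $o(\ell)$. Hence $\log u\sim2\ell$. It follows that $\PP^*$-almost surely, at time $u=R^2-1$,
\[
y_u=R^{1+o(1)},\quad|Z_u|=R^{1+o(1)},\quad|\hat h'(i)|=R^{1-\alpha+o(1)},\quad M_u=R^{\chi+o(1)}.
\]

Let $\BB$ be the hyperbolic disk of radius $\delta\log R$ about $i$, with $\delta$ small in terms of $\ee$ and $\alpha$. By Koebe's theorem, $|\hat h'|=R^{1-\alpha+O(\delta)}$ and $|\hat h-\hat h(i)|\le R^{1-\alpha+O(\delta)}$ on $\BB$. So the hyperbolic diameter of $\hat h(\BB)$ tends to $0$, while the hyperbolic distance from $\hat h(i)$ to $Ri$ is $o(\log R)$. Thus, with $\PP^*$-probability tending to $1$, both \eqref{event} and $M_u\le R^{\chi+\ee/2}$ hold. The lemma follows.
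\end{proof}

The second estimate concerns the solution of $dx=2x^{-1}du+\sqrt\kappa\,dB$ with $x_0=1$. For large $R$,
\begin{equation}\label{bessel}
\PP\big(x>0\text{ on }[0,R^2-1],\ x_{R^2-1}>R\big)\ge cR^{-(1-q_*)}.
\end{equation}
Indeed, after weighting by the martingale $x^{1-q_*}$, the process $x/\sqrt\kappa$ is a Bessel process of dimension at least $2$. It does not hit $0$, and by scaling $x_{R^2-1}\in(R,2R)$ with probability bounded below.

\begin{prop}\label{low}
Let $\kappa>0$. Almost surely, for every $T>0$,
\[
\dim_H(\partial\KK_0\setminus\KK_{-T})\ge d(\kappa),\qquad\dim_H(\Gamma\setminus\KK_{-T})\ge\min\{2,1+\kappa/8\}.
\]
\end{prop}

\begin{proof}
We treat the two sets together. In the case $\mathcal E=\Gamma$ we put $\chi'=0$. In the case $\mathcal E=\partial\KK_0$ we put $\chi'=1-q_*$ and require $q<q_*$. In both cases, by \eqref{alg},
\begin{equation}\label{expo}
\frac{2-\chi-\chi'}\alpha=p+\frac{(1-q)(2-\kappa q/4)-\chi'}\alpha\ge p.
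\end{equation}
Fix $\ee\in(0,\alpha)$ so small that $\lambda:=(\chi+\chi')/2+\ee<1$, and fix $0<\theta<1-\lambda$. Choose $R\ge2$ and $\BB$ as in Lemma \ref{onescale}, with $R$ so large that the right side of \eqref{bessel} exceeds $R^{-(1-q_*)-\ee}$.

\emph{Good times.} Let $r_k=R^{-k}$. For integers $n>j$, with $j$ large, put $I=[-r_j^2/2,0]$ and $u_k=r_k^2-r_n^2$. For $t\in I$ and $j\le k<n$, let $A_k(t)$ be the event that the following hold.
\begin{enumerate}
\item[(i)] The map $h=h_{t-u_k,\,t-u_{k+1}}$ sends $r_{k+1}\BB$ into $r_k\BB$, and $R^{1-\alpha-\ee}\le|h'|\le R^{1-\alpha+\ee}$ on $r_{k+1}\BB$.
\item[(ii)] (Only if $\mathcal E=\partial\KK_0$.) The real solution of \eqref{forw} started from $r_{k+1}$ at time $t+u_{k+1}$ stays in a compact subset of $(0,2\pi)$ until time $t+u_k$, and ends above $r_k$.
\end{enumerate}
For fixed $t$, all these conditions depend on the increments of $X$ over disjoint intervals. The probability $\pi_k$ of $A_k(t)$ does not depend on $t$ or $n$.

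Rescale space by $r=r_{k+1}$ and time by $r^2$. Both intervals then have length $R^2-1$. As $k\to\iy$, the vector field $r\cot(rz/2)$ tends to $2/z$. By \eqref{small}, the rescaled driving processes can be coupled so as to converge uniformly, in probability, to $\sqrt\kappa B$. By Gr\"onwall's lemma the complex flows converge locally uniformly, and the real ones converge on the event that the limit stays positive. The conditions in \eqref{event} and \eqref{bessel} are open. Therefore, if $j$ is large enough,
\[
\pi_k\ge R^{-2\lambda}\qquad\text{for all }k\ge j.
\]

Call $t$ \emph{good} if $A_k(t)$ occurs for all $j\le k<n$. This has probability $\Pi=\prod_{j\le k<n}\pi_k$. For distinct $t,t'\in I$, let $l>j$ be the least integer with $2r_l^2\le|t-t'|$. If $l\le n$, the events $A_k(t)$ and $A_k(t')$ with $k\ge l$, and $A_k(t)$ with $k\le l-3$, involve disjoint intervals. Hence
\[
\PP(t\text{ and }t'\text{ are good})\le\Pi^2R^{2\lambda(l-j+2)}\le C\,\Pi^2\Big(\frac{r_j^2}{|t-t'|}\Big)^\lambda,
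\]
with $C$ independent of $j$ and $n$. If $l>n$, the same bound holds because the probability is at most $\Pi$.

Let $\mu_n$ be Lebesgue measure on the good times, divided by $\Pi|I|$. Its mass has mean $1$ and a second moment bounded independently of $j$ and $n$. Its $\theta$-energy has expectation bounded independently of $n$. By the Paley--Zygmund and Markov inequalities, there are $c_0>0$, independent of $j$, and $C_j<\iy$ such that
\begin{equation}\label{energy}
\mu_n(I)\ge\frac12,\qquad\iint\frac{d\mu_n(t)\,d\mu_n(t')}{|t-t'|^\theta}\le C_j
\end{equation}
with probability at least $2c_0$. So for large $j$, with probability at least $c_0$, \eqref{energy} holds for infinitely many $n$ and the oscillation of $X$ on $I$ is at most $1$. We work on this event, and now let constants depend on $j$.

\emph{Passage to the plane.} For good $t$, put $\gamma_n(t)=G_t(ir_n)$. By (i), $h_{t-u_k,t}(ir_n)\in r_k\BB$ for $j\le k\le n$. We may assume that $r_j\BB\subset Q$, so that $|G'_{t-u_j}|\asymp1$ on $r_j\BB$. The chain rule and \eqref{koebe} give
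\begin{equation}\label{sep}
c\,r_k^{\alpha+\ee}\le\dist(\gamma_n(t),\KK_{t-u_k})\le Cr_k^{\alpha-\ee},\qquad j\le k\le n.
\end{equation}
We claim that $\dist(\gamma_n(t),\mathcal E)\le Cr_n^{\alpha-\ee}$. For $\mathcal E=\Gamma$ this follows from \eqref{sep} with $k=n$.

For $\mathcal E=\partial\KK_0$, start \eqref{forw} at time $t$ from any $x\in[r_n,2r_n]$. The real flow preserves order, and $t+u_j\ge0$. So by (ii) the solution stays away from $0$ until time $0$. It also stays at most $\pi+1$, because the drift is negative on $(\pi,2\pi)$. Thus the points of $\HH$ near $x$ survive until time $0$, which means that $G_t$ maps them into $\Omega_0$. If the angular limit $G_t(x)$ exists, it lies in $\overline{\Omega_0}\cap\KK_t\subset\partial\KK_0$. By Prawitz's theorem \cite[Chapter 2]{Dur}, the normalized univalent functions on the disk form a bounded subset of the Hardy space $H^{1/3}$. Transferring this to the half-disk of radius $3r_n$, we find an $x\in[r_n,2r_n]$ with
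\[
|G_t(x)-\gamma_n(t)|\le Cr_n|G_t'(ir_n)|\le Cr_n^{\alpha-\ee}.
\]
This proves the claim.

Let $\mu$ be a weak limit of the images of $\mu_n$ under $\gamma_n$, along a subsequence satisfying \eqref{energy}. It is finite and nonzero. By the claim and \eqref{sep} with $k=j$, it is supported on $\mathcal E\setminus\KK_{-2r_j^2}$. If $t,t'$ are good and $t'\le t-r_k^2$, then $\KK_{t'}\subset\KK_{t-u_k}$, so \eqref{sep} gives
\[
|\gamma_n(t)-\gamma_n(t')|\ge c\,r_k^{\alpha+\ee}-Cr_n^{\alpha-\ee}.
\]
Letting $n\to\iy$ and using \eqref{energy}, we get for every $k\ge j$
\[
(\mu\otimes\mu)\big\{|\zeta-\zeta'|<\tfrac c2r_k^{\alpha+\ee}\big\}\le C_jr_k^{2\theta}.
\]
So $\mu$ has finite energy of every order below $2\theta/(\alpha+\ee)$. By Frostman's criterion, $\dim_H(\mathcal E\setminus\KK_{-2r_j^2})\ge2\theta/(\alpha+\ee)$.

\emph{Conclusion.} Applying $F_{-T}^{-1}$, we see that $\dim_H(\mathcal E\setminus\KK_{-T})$ is determined by the increments of $X$ on $[-T,0]$. It is nondecreasing in $T$. Since $c_0$ does not depend on $j$, the event that it is at least $2\theta/(\alpha+\ee)$ for all $T>0$ has probability at least $c_0$. By Blumenthal's law this probability is $1$. Letting $\theta\uparrow1-\lambda$ and $\ee\downarrow0$, we obtain from \eqref{expo} the lower bound $p$. Finally, $p\to d(\kappa)$ as $q\uparrow q_*$, and $p\to\min\{2,1+\kappa/8\}$ as $q\uparrow\min\{1,8/\kappa\}$.
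\end{proof}

\subsection{The trace}
We now identify $\Gamma$ as the closure of a trace. This requires a derivative bound that is uniform in time. We obtain it from the strong Markov property, so no modulus of continuity for $X$ is needed.

\begin{thm}\label{trace}
Let $\kappa\ne8$. Almost surely, $\gamma(t)=\lim_{y\downarrow0}G_t(iy)$ exists uniformly for $t\le0$ and is RCLL. For every $t\le0$, $\Omega_t$ is the unbounded component of the complement of $\overline{\gamma(-\iy,t]}$. Moreover, $\Gamma=\overline{\gamma(-\iy,0]}$.
\end{thm}

\begin{proof}
Take a triple of type (II) or (III), put $n=N+p$, and choose $a>0$ with $an<q+\beta-2$. For small $y$, the process $t\mapsto\Up_t(iy)$ is right-continuous and is determined by the increments of $X$ up to time $t$. Let $\tau=\inf\{t:\Up_t(iy)>y^a\}$. By \eqref{koebe}, this stopping time has a deterministic lower bound.

By \eqref{small} and the strong Markov property, there is an $L$ independent of $y$ such that, given $\tau\le0$, we have $\sup_{0\le u\le y^2}|X_{\tau+u}-X_\tau|\le Ly$ with probability at least $1/2$. At heights at least $y$, both $|\cot(z/2)|$ and $P$ are at most $C/y$. So on this event, for $0\le u\le y^2$, the point $h_{\tau,\tau+u}(iy)$ is at bounded hyperbolic distance from $iy$, and the factor $\Theta$ in \eqref{theta} is at least $c$. Hence $\Up_{\tau+u}(iy)\ge cy^a$ for these $u$. By \eqref{m1},
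\[
c\,y^{2+an}\,\PP(\tau\le0)\le\int_{-\iy}^1\EE[\Up_t(iy)^n]\,dt\le Cy^{q+\beta}.
\]
The Borel--Cantelli lemma along $y=2^{-k}$, together with distortion, gives $\sup_{t\le0}\Up_t(iy)=O(y^a)$ almost surely. So the RCLL functions $t\mapsto G_t(iy)$ converge uniformly. Their limit $\gamma$ is RCLL, $\gamma(t)\in\partial\KK_t$, and $\gamma(t-)$ is the radial limit of $F_t$ at $\xi(t-)$.

It remains to show that $\partial\KK_t\subset\overline{\gamma(-\iy,t]}$. This step is deterministic and follows \cite[Theorem 4.1]{RS}; see also \cite{PS26}. Let $\zeta\in\partial\KK_t\setminus\{0\}$ be the endpoint of a segment in $\Omega_t$. Such points are dense in $\partial\KK_t$. Put $s=\tau_\zeta\le t$. The preimage of the segment under $F_s$ ends at a point $w\in\TT$ \cite[Chapter 2]{Pom}. Suppose that $w\ne\xi(s-)$. For $s'<s$ close to $s$, the backward flow extends $F_{s'}^{-1}\circ F_s$ analytically across $w$ and keeps $w$ on $\TT$. This gives $\zeta\in\partial\KK_{s'}$, a contradiction. So $w=\xi(s-)$, and $\zeta=\gamma(s-)$ by Lindel\"of's theorem.
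\end{proof}

The range of an RCLL function differs from its closure by a countable set. So by Theorem \ref{dim} the trace has dimension $\min\{2,1+\kappa/8\}$.

\subsection{Evolutions in a half-plane}
Let $g_t:H_t\to\HH$, $t\ge0$, be the chordal Loewner chain given by $\partial_tg_t=2/(g_t+X_t)$ and $g_0(z)=z$. Its driving process is $-X$, which is again an arbitrary L\'evy process.

\begin{thm}\label{chordal}
Let $X$ be any L\'evy process and let $T>0$. Almost surely, $\dim_H\partial H_T=d(\kappa)$, and the closure of $\bigcup_{t\le T}\partial H_t$ has Hausdorff dimension $\min\{2,1+\kappa/8\}$. If $\kappa\ne8$, the chain is generated by an RCLL trace.
\end{thm}

\begin{proof}
We list the changes to the preceding proofs. Deleting very large jumps alters $X$ on $[0,T]$ with arbitrarily small probability, so we may assume that $\nu$ has compact support. Put $G_t(z)=g_t^{-1}(z-X_t)$, $D=|z|^2/2$ and $S=y^2/|z|^2$. Replace $\cot(z/2)$, $\sin x$ and $\sinh y$ by $2/z$, $x$ and $y$. Then $\Up_t(z)\asymp\dist(G_t(z),\partial H_t)$, and \eqref{back} and \eqref{theta}--\eqref{jac} hold, with $t_\zeta=0$ and $\Up_0[\zeta]=\im\zeta$. Lemma \ref{gen} holds on all of $\HH$ with the same proof, the $O(D)$ terms being absent. Consequently \eqref{m2} holds for all $z\in\HH$ and on every bounded time interval.

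Let $E_t=\{\sup_{0\le s\le t}|X_s|\le L\}$. On $E_t$, both flows keep bounded sets bounded. We may choose the triples (I)--(III) with $\beta\le p$. For $z$ in a bounded set, we then have $\Up_t(z)^p=\Theta_t^py_t^p\le C\Theta_t^p|Z_t|^{q-2}y_t^\beta$ on $E_t$. So for all $T$ and $L$,
\begin{equation}\label{chord}
\int_0^T\EE[\Up_t(z)^p;E_t]\,dt\le C|z|^qy^\beta\qquad\text{on bounded sets.}
\end{equation}
The Hausdorff bound in Proposition \ref{up1} and Theorem \ref{trace} use \eqref{m1} only after integration in time, and \eqref{chord} takes its place. In the former we take $n=0$ and integrate over bounded subsets of $\HH$, on the event $E_T$. In the latter we take $n=p$ and estimate the probability of $\{\tau\le T\}\cap E_\tau$, using \eqref{chord} with $T+1$ and $L+1$. We then let $L\to\iy$.

For $\kappa>4$, use a triple of type (I). By \eqref{chord}, for almost every $t$, the function $\Up_t^py^{-2-a}$ is almost surely integrable on bounded sets, where $0<a<\beta-1$. By distortion this gives the H\"older bound and the count of Whitney squares needed in the covering argument of Proposition \ref{up2}. So $\dim_H\partial H_t\le p$ for such $t$. If $t>T$, then $\partial H_t$ contains a conformal image of a copy of $\partial H_T\cap\HH$, so the bound holds for every $T$.

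The proof of Proposition \ref{low} applies with time $T$ in place of time $0$. In (ii), the interval $(0,2\pi)$ becomes $(0,\iy)$, and no upper barrier is needed.
\end{proof}

\section{Length of the limiting rescaled hulls}

We return to the whole-plane evolution. By length we mean one-dimensional Hausdorff measure $\mathcal H^1$.

\begin{thm}\label{length}
If \eqref{log} holds, then $\EE[\mathcal H^1(\partial\tilde K_\iy)]<\iy$. Otherwise $\mathcal H^1(\partial\tilde K_\iy)=\iy$ almost surely.
\end{thm}

\begin{proof}
Assume \eqref{log}, and let $0<\ee<1$. For $\zeta\in G_0(Q)$, take $p=1$ and $t=0$ in \eqref{ident}. Multiply by $(\im z_0)^\ee$, and note that $\im z_0\le\im z_s\le1$ for $t_\zeta\le s\le0$. Integrating with \eqref{jac}, and using Proposition \ref{tip}(b), we obtain
\[
\EE\int_Q|G_0'(z)|\frac{y^\ee}{\sinh y}\,dA\le C+\int_{-\iy}^0e^s\,ds\int_Q\frac{\phi_1(z)y^\ee}{D(z)^2}\,dA\le\frac C\ee.
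\]
The integral $\ell(y)=\int_{-\pi}^\pi|F_0'(e^{y+i\theta})|\,d\theta$ increases as $y\downarrow0$. We multiply the last estimate by $\ee$ and let $\ee\to0$. Fatou's lemma gives $\EE[\ell(0+)]<\iy$. Thus $F_0'$ belongs to the Hardy space $H^1$ almost surely, and $\partial\KK_0=F_0(\TT)$ has length at most $\ell(0+)$.

Now assume that \eqref{log} fails. If $\kappa>0$, then $d(\kappa)>1$ and Theorem \ref{dim} applies. So let $\kappa=0$. By Lemma \ref{area} below, for each $t\le0$ almost every point of $G_t(Q)$ belongs to $G_0(Q)$. For $1<p<3/2$, distortion in the cone $|x|<y$, followed by \eqref{jac}, \eqref{ident} and \eqref{koebe}, therefore gives
\begin{align*}
\int_{-1}^0\int_0^1\Big(\frac{\Up_t(iy)}{y^2}\Big)^py^{2p-3}\,dy\,dt
&\le C\int_{-1}^0\int_Q\frac{\Up_t(z)^p}{D(z)^2}\,dA\,dt\\
&\le C\int_{G_0(Q)}\dist(\zeta,\partial\KK_0)^{p-2}\,dA,
\end{align*}
with $C$ independent of $p$. The $r$-neighborhood of a continuum of length $L$ has area at most $C(Lr+r^2)$. So if $\partial\KK_0$ has finite length, the right side is $O(1/(p-1))$ as $p\downarrow1$.

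On the other hand, by Lemma \ref{blow} below and Fubini's theorem, almost surely $\Up_t(iy)/y^2\to\iy$ as $y\to0$ for almost every $t$. The probability measures $(2p-2)y^{2p-3}dy$ on $(0,1)$ concentrate at $0$ as $p\downarrow1$. By Fatou's lemma, $p-1$ times the left side tends to infinity. Hence the length is infinite almost surely.
\end{proof}

For Brownian motion plus a symmetric stable process, the chordal version of the next lemma is in \cite{GW}.

\begin{lem}\label{area}
If $\kappa<4$, then $\KK_0$ has zero area almost surely.
\end{lem}

\begin{proof}
Take a triple of type (I) with $p=2$, so that $q,\beta>1$. Let $\delta<1/2$. For $\zeta\in\KK_0\setminus\{0\}$, the height $\im z_t$ crosses $(\delta,2\delta)$ before time $0$, and the integral of $P(z_t)$ over the crossing equals $\delta$. By \eqref{jac}, stationarity and \eqref{m1},
\[
\EE\int_{\KK_0}|\zeta|^N\,dA\le\frac C\delta\int_{Q\cap\{\delta<y<2\delta\}}|z|^qy^\beta\frac{P(z)}{y^2}\,dA\le C\delta^{\beta-1}.
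\]
Now let $\delta\to0$.
\end{proof}

\begin{lem}\label{blow}
Suppose that $\kappa=0$ and that the integral in \eqref{log} diverges. For each $t$, almost surely $\Up_t(iy)/y^2\to\iy$ as $y\to0$.
\end{lem}

\begin{proof}
We first show that there is an $L$ such that, almost surely, for all $u_0>0$,
\begin{equation}\label{div}
\int_0^{u_0}\frac{W_u^2}{u^2}\,\one\{|W_u|\le L\sqrt u\}\,du=\iy.
\end{equation}
Write $\delta=2^{-n}$. Let $E_n$ be the event that $|W_u-W_{\delta^2}|\le(L-1)\delta$ for $\delta^2\le u\le3\delta^2$, and put
\[
Y_n=\one_{E_n}\,\delta^{-2}\int_{\delta^2}^{2\delta^2}\min\{1,\delta^{-2}(W_{u+\delta^2}-W_u)^2\}\,du.
\]
These variables are independent and take values in $[0,1]$. By the L\'evy--Khintchine formula,
\[
2\,\EE\min\{1,\delta^{-2}W_{\delta^2}^2\}\ge1-|\EE e^{iW_{\delta^2}/\delta}|\ge1-e^{-\sigma^2(\delta)/3}.
\]
Split the jumps at size $\delta$. The resulting drift is $o(1/\delta)$, since $\delta\int_{|v|>\delta}|v|\,\nu(dv)\to0$. For large $n$, Kolmogorov's inequality then gives
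\[
\PP(E_n^c)\le2\delta^2\nu(|v|>\delta)+\frac{2\sigma^2(\delta)}{(L-2)^2}.
\]
We have $\sum_n4^{-n}\nu(|v|>2^{-n})<\iy$, whereas $\sum_n\sigma^2(2^{-n})=\iy$ by hypothesis. So $\sum\EE Y_n=\iy$ if $L$ is large. By Chebyshev's inequality, $\sum_{n\le k}Y_n/\sum_{n\le k}\EE Y_n\to1$ in probability.

The event $E_n'=\{|W_{\delta^2}|\le\delta\}$ is independent of $Y_n$, and its probability tends to $1$ by \eqref{small}. So the same limit holds with $Y_n\one_{E_n'}$ in the numerator, and $\sum Y_n\one_{E_n'}=\iy$ almost surely. But $Y_n\one_{E_n'}$ is at most $18$ times the integral over $[\delta^2,3\delta^2]$ of the integrand in \eqref{div}. This proves \eqref{div}.

Now run the backward flow from $iy$, and put $a_u=\sin x_u/D(Z_u)$. Then $x_u=-W_u-\int_0^ua_r\,dr$. Since $\sin^2x+\sinh^2y\le2D\cosh y$,
\[
\partial_u\log(\Theta_u\sinh^2y_u)=\frac{2\cosh y_u}{D(Z_u)}-P(Z_u)^2\ge a_u^2.
\]
By \eqref{theta} and \eqref{koebe}, it follows that $\Up_t(iy)\ge ce^ty^2\exp(\int_0^1a_u^2\,du)$.

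Suppose that $\int_0^1a_u^2\,du\le A^2$ along some sequence $y\to0$, and let $u_0=(L+A)^{-2}$. If $y^2\le u\le u_0$ and $|W_u|\le L\sqrt u$, then $|x_u|\le(L+A)\sqrt u\le1$. Also $y_u\le C\sqrt u$, by \eqref{height}. Hence $|x_u|/u\le C_A|a_u|$, and
\[
\frac{|W_u|}u\le C_A|a_u|+\frac1u\int_0^u|a_r|\,dr.
\]
By Hardy's inequality, the right side has norm at most $(C_A+2)A$ in $L^2[0,1]$. Letting $y\to0$ along the sequence contradicts \eqref{div}. So $\int_0^1a_u^2\,du\to\iy$, and the lemma follows.
\end{proof}

\begin{rem}
Both alternatives of Theorem \ref{length} occur with $\kappa=0$. For example, if $\nu(dv)=|v|^{-3}(\log|v|)^{-2}\,dv$ on $|v|<1/2$, then $\partial\tilde K_\iy$ has Hausdorff and box dimension $1$ but infinite length.
\end{rem}

\end{document}
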